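\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem*{theorem}{Theorem}

\newcommand{\forces}{\Vdash}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Pow}{{\mathcal P}(\omega)}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}

\title{Q squared}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Brendle's theorem that a Q-set of any prescribed uncountable size
can consistently have a square which is not Q. The proof needs one $\Delta$-system, and the fact that
a Cohen real is an interior point of every closed set from the ground model to which it belongs.
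\end{abstract}


\section{Introduction}

An uncountable $X \sub 2^\omega$ is called a {\em Q-set} if each of its subsets is $G_\delta$ in $X$ or,
equivalently, if each is $F_\sigma$ in $X$. Martin's Axiom makes all uncountable sets of size below the
continuum Q~\cite{MS70}, and so it implies that the class of Q-sets is closed under squares. In ZFC, any
Q-set gives rise to another one whose finite powers are all Q~\cite{Pr80}. A first attempt to force a
Q-set with a non-Q square was made by Fleissner~\cite{Fl83}, but Miller~\cite{Mi07} found an error in it.
The problem was settled by Brendle~\cite{Br16}, whose result we reprove in the following form.

\begin{theorem}
For every uncountable cardinal $\kappa$, some ccc forcing extension contains a Q-set $C$ such that
$|C| = \kappa$ and $C^2$ is not a Q-set.
\end{theorem}

As in~\cite{Br16}, and before that in~\cite{FM80} and~\cite{Fl83}, $C$ is a set of Cohen reals which is
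made Q by a finite support iteration. Our iterand is a form of Solovay's almost disjoint coding
(see~\cite{MS70}). We also owe to~\cite{Br16} the underlying idea that one Cohen real can take the place
of another about which the same promises have been made; related swapping arguments occur in~\cite{Mi03}.

What is new is the way this exchange is carried out. Brendle keeps the Cohen forcing inside the iteration,
classifies conditions by patterns, reflects a pattern into an elementary submodel, and rewrites the Cohen
part of a condition accordingly. Carvalho and Rodrigues~\cite{CR23} follow the same route to the stronger
conclusion that the square is not a $\Delta$-set. We argue after the Cohen reals have been added, and
we move just one of them. All the other reals that matter become a parameter over which this one is
generic, and the exchange reduces to an observation about a closed set (Claim~\ref{move-claim}).
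No patterns or submodels are needed, and no condition has to be rewritten.


\section{Proof of the Theorem}

We identify $2^\omega$ with $\Pow$. Two finite tuples of reals {\em agree below $k$} if corresponding
entries have the same intersection with $k$.

Add Cohen reals $c_\alpha \sub \omega$, $\alpha < \kappa$, to the ground model $V$, and put
\[ C = \{ c_\alpha : \alpha < \kappa \}, \qquad W = V[c_\alpha : \alpha < \kappa], \qquad
   W_\xi = V[c_\alpha : \alpha \in \kappa \sem \{\xi\}]. \]
For finite $F \sub \kappa$ let $c_F = \bigcap_{\alpha \in F} c_\alpha$, where the empty intersection is
$\omega$. We use three basic properties of Cohen forcing.
\begin{itemize}
\item[(a)] If $\alpha \notin F$, then $c_F \sem c_\alpha$ is infinite, by genericity.
\item[(b)] Each real of $W$ belongs to $W_\xi$ for all but countably many $\xi$, because it has a name
   involving only countably many coordinates.
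\item[(c)] If a closed set coded in $W_\xi$ contains $c_\xi$, then it contains a neighborhood of $c_\xi$.
   Indeed, its boundary is a closed nowhere dense set coded in $W_\xi$, and $c_\xi$ is Cohen over $W_\xi$.
\end{itemize}

From now on we work in $W$. Let $\QQ = [\omega]^{<\omega} \times [\kappa]^{<\omega}$, ordered by
\[ (t,G) \leq (s,F) \quad \Longleftrightarrow \quad F \sub G \ \mbox{ and } \ s \sub t \sub s \cup c_F. \]
For $A \sub \kappa$, in $W$ or in an extension of it, let $\QQ(A)$ be the suborder
$\{ (s,F) \in \QQ : F \sub A \}$. Finitely many conditions $(s,F_i)$ with the same $s$ have the lower bound
$(s, \bigcup_i F_i)$, so $\QQ(A)$ is $\sigma$-centered.

Let $\lambda = 2^\kappa$, let $(\PP_\gamma : \gamma \leq \lambda)$ be a finite support iteration with
iterands $\QQ(\dot A_\gamma)$, where $\dot A_\gamma$ is a $\PP_\gamma$-name for a subset of $\kappa$, and
let $\PP = \PP_\lambda$. Then $\PP$ is ccc. Since $\lambda^\kappa = \lambda$ and
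$\mathrm{cf}(\lambda) > \kappa$, the usual book-keeping lets us arrange that every subset of $\kappa$ in
the final extension is the value of some $\dot A_\gamma$.

All iterands are suborders of $\QQ \in W$, so we may use elements of $\QQ$, rather than names for them, as
the values of conditions. (Such conditions are dense, by induction on the length of the iteration: decide
the last nontrivial value by strengthening the part before it, and apply the induction hypothesis to that
part.) Thus a condition is a finite partial function $p$ from $\lambda$ to $\QQ$, written
$p(\gamma) = (s^p_\gamma, F^p_\gamma)$, such that
\[ p \re \gamma \forces_\gamma F^p_\gamma \sub \dot A_\gamma \quad \mbox{ for all } \gamma \in \dom(p), \]
and $q \leq p$ means that $\dom(q) \supseteq \dom(p)$ and $q(\gamma) \leq p(\gamma)$ for all
$\gamma \in \dom(p)$.

\begin{lem} \label{compat-lem}
Let $p, r \in \PP$. If $s^p_\gamma \sub s^r_\gamma \sub s^p_\gamma \cup c_{F^p_\gamma}$ for all
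$\gamma \in \dom(p) \cap \dom(r)$, then $p$ and $r$ are compatible.
\end{lem}

\begin{proof}
Define $u$ on $\dom(p) \cup \dom(r)$ by $u(\gamma) = (s^r_\gamma, F^p_\gamma \cup F^r_\gamma)$ if $\gamma$
lies in both domains, and by copying $p$ or $r$ otherwise. Then $u$ is below $p$ and $r$ coordinatewise.
It is a condition by induction: if $u \re \gamma$ is a condition, then it extends $p \re \gamma$ and
$r \re \gamma$, and hence forces $F^u_\gamma \sub \dot A_\gamma$.
\end{proof}

\begin{lem} \label{Q-lem}
$\QQ(A)$ forces that $\{ c_\alpha : \alpha \in A \}$ is $F_\sigma$ in $C$.
\end{lem}

\begin{proof}
Let $a$ be the union of the first coordinates of the conditions in the generic filter. If $\alpha \in A$,
then the filter contains some $(s,F)$ with $\alpha \in F$, and so $a \sem c_\alpha \sub s$. If
$\alpha \notin A$, then by (a) any $(s,F) \in \QQ(A)$ can be extended by adding to $s$ an arbitrarily
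large element of $c_F \sem c_\alpha$, and so $a \sem c_\alpha$ is infinite. Therefore the $F_\sigma$ set
$\{ x \sub \omega : a \sem x \mbox{ is finite} \}$ meets $C$ exactly in $\{ c_\alpha : \alpha \in A \}$.
\end{proof}

By the choice of the $\dot A_\gamma$, and since cardinals are preserved, this gives:

\begin{cor}
$\PP$ forces that $C$ is a Q-set of size $\kappa$.
\end{cor}

It remains to find a subset of $C^2$ which is not relatively $F_\sigma$. The next lemma shows that
$D = \{ (c_\xi, c_{\xi+1}) : \xi < \omega_1 \}$ is one.

\begin{mainlem} \label{main-lem}
$\PP$ forces that every $F_\sigma$ subset of $\Pow^2$ which includes $D$ contains a point
$(c_\eta, c_{\xi+1})$ with $\xi < \eta < \omega_1$.
\end{mainlem}

\begin{proof}
Suppose that $p \forces D \sub \bigcup_{n \in \omega} \dot K_n$, where the $\dot K_n$ are names for closed
sets. It is enough to find an extension of $p$ which forces a point of the required form into some
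$\dot K_n$.

For each $\xi < \omega_1$ choose $p_\xi \leq p$ and $n_\xi \in \omega$ such that
\[ p_\xi \forces (c_\xi, c_{\xi+1}) \in \dot K_{n_\xi}, \]
and write $p_\xi(\gamma) = (s^\xi_\gamma, F^\xi_\gamma)$. Take an uncountable $J \sub \omega_1$ such that
the sets $\dom(p_\xi)$, $\xi \in J$, form a $\Delta$-system with root $R$, and such that the following do
not depend on $\xi \in J$:
\begin{itemize}
\item the number $n_\xi$, which we call $n$;
\item for each $\gamma \in R$, the set $s^\xi_\gamma$, which we call $s_\gamma$;
\item for each $\gamma \in R$, whether or not $\xi \in F^\xi_\gamma$.
\end{itemize}
By Lemma~\ref{compat-lem}, the $p_\xi$ with $\xi \in J$ are pairwise compatible. For $\xi \in J$ put
\[ d^\xi_\gamma = c_{F^\xi_\gamma \sem \{\xi\}} \quad (\gamma \in R), \qquad
   w_\xi = \bigl( c_{\xi+1}, (d^\xi_\gamma : \gamma \in R) \bigr). \]
The finite tuple $w_\xi$ is computed from finitely many Cohen reals other than $c_\xi$, so
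$w_\xi \in W_\xi$. Let $L \sub \Pow^{2+|R|}$ be the set of points each of whose neighborhoods contains
$(c_\zeta, w_\zeta)$ for uncountably many $\zeta \in J$.

\begin{claim} \label{move-claim}
There are $\xi < \eta$ in $J$ such that $(c_\eta, w_\xi) \in L$.
\end{claim}

\begin{proof}
The set $L$ is closed and, as the space has a countable base, it contains $(c_\xi, w_\xi)$ for all but
countably many $\xi \in J$. By (b) we can thus fix $\xi \in J$ such that $(c_\xi, w_\xi) \in L$ and $L$ is
coded in $W_\xi$. The section $\{ x : (x, w_\xi) \in L \}$ is then a closed set coded in $W_\xi$ which
contains $c_\xi$. By (c) it includes an open neighborhood $N$ of $c_\xi$. Since $(c_\xi, w_\xi) \in L$, we
have $c_\eta \in N$ for uncountably many $\eta \in J$. Any such $\eta > \xi$ will do.
\end{proof}

Fix such $\xi$ and $\eta$, and let $q$ be a common extension of $p_\xi$ and $p_\eta$.

\begin{claim}
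$q \forces (c_\eta, c_{\xi+1}) \in \dot K_n$.
\end{claim}

\begin{proof}
Suppose not. As $\dot K_n$ is forced to be closed, there are $r \leq q$ and $k \in \omega$ such that
\begin{equation} \label{away}
r \forces \mbox{``no point of $\dot K_n$ agrees with $(c_\eta, c_{\xi+1})$ below $k$''.}
\end{equation}
Increasing $k$, we may assume that $s^r_\gamma \sub k$ for all $\gamma \in R$. Since
$(c_\eta, w_\xi) \in L$, there are uncountably many $\zeta \in J$ such that
\begin{equation} \label{agree}
(c_\zeta, w_\zeta) \mbox{ agrees with } (c_\eta, w_\xi) \mbox{ below } k.
\end{equation}
The sets $\dom(p_\zeta) \sem R$ are pairwise disjoint, so we can fix one such $\zeta$ with
$\dom(p_\zeta) \cap \dom(r) = R$.

We check that Lemma~\ref{compat-lem} applies to $p_\zeta$ and $r$. Let $\gamma \in R$. We know that
$s_\gamma \sub s^r_\gamma \sub k$, and have to show that $t = s^r_\gamma \sem s_\gamma$ is a subset of
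$c_{F^\zeta_\gamma}$.
\begin{itemize}
\item From $r \leq p_\xi$ we get $t \sub d^\xi_\gamma$. By (\ref{agree}),
   $t \sub d^\zeta_\gamma = c_{F^\zeta_\gamma \sem \{\zeta\}}$.
\item If $\zeta \in F^\zeta_\gamma$, then $\eta \in F^\eta_\gamma$ by the choice of $J$, and from
   $r \leq p_\eta$ we get $t \sub c_\eta$. By (\ref{agree}), $t \sub c_\zeta$.
\end{itemize}
Together these give $t \sub c_{F^\zeta_\gamma}$. Hence $p_\zeta$ is compatible with $r$. But $p_\zeta$
forces $(c_\zeta, c_{\zeta+1}) \in \dot K_n$, and by (\ref{agree}) this point agrees with
$(c_\eta, c_{\xi+1})$ below $k$. This contradicts (\ref{away}).
\end{proof}

As $q \leq p$, the main lemma follows, and with it the theorem.
\end{proof}


\end{document}
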